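\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZP}{\mathbb{Z}_+}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Bp}{\textup{(B$_p$)}}
\newcommand{\Qa}{\textup{(Q$_\infty$)}}
\newcommand{\Qb}{\textup{(Q$_\infty^+$)}}
\newcommand{\MC}{\textup{(M$_{\mathrm C}$)}}
\newcommand{\La}{\textup{(M$_{\mathrm L}$)}}
\newcommand{\Lb}{\textup{(M$_{\mathrm L}^+$)}}

\title{Random walks on a semi-infinite strip:\\ short proofs from one test-function estimate}
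\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Georgiou and Wade on Markov chains $(X_n,\eta_n)$ on $\ZP\times S$, where $S$ is finite and $\eta_n$ is asymptotically Markov. When the drift of $X_n$ is of order $1/x$, one Taylor estimate shows that the chain acts like a Bessel generator on suitably corrected functions of $x$. Four explicit functions then give the whole recurrence classification, including both boundary cases, and a Gaussian gives the weak limit of $(n^{-1/2}X_n,\eta_n)$. We use no coupling, embedded chain or theory of passage-time moments, and we do not assume Lamperti's one-dimensional theorems. The weak limit is obtained with $p>2$ moments in place of $p>4$.
\end{abstract}

\section{Introduction}

A walk whose steps are governed by a changing internal state is described by a Markov chain $(X_n,\eta_n)$, with $X_n$ the position and $\eta_n$ the internal state. Chains of this kind model
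\begin{itemize}
\item queues with several service regimes \cite{neuts};
\item particles with internal degrees of freedom \cite{ks};
\item billiards in which each reflection depends on the incoming angle \cite{cmw}.
\end{itemize}

Suppose that $X_n$ is a non-negative integer and that $\eta_n$ takes finitely many values. If each internal state produces an asymptotically constant drift, then recurrence is decided by the sign of an averaged drift \cite{falin,fmm}. The finer regime has drifts of order $1/x$ at position $x$. Lamperti \cite{lamp1,lamp2,lamp3} studied it for walks with no internal state. Georgiou and Wade \cite{gw} extended his recurrence classification and his weak limit theorem to walks whose internal state is only approximately Markov, far from the origin.

Our purpose is to prove the theorems of \cite{gw} more simply. The original argument passes to an embedded chain and applies one-dimensional theorems to it. A later route through Lyapunov functions \cite{lw,cmw} recovers the classification off the phase boundaries, obtaining null-recurrence from results on passage-time moments. Here the classification, its boundary cases and the weak limit all come from one estimate, Lemma~\ref{lem:main}.

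As an example, let $\eta_n\in\{0,1\}$ be chosen by an independent fair coin at each step. For large $x$, let the position move from $(x,i)$ to $x\pm1$ with probabilities $\frac12(1\pm c_i/x)$, where $c_0=-1$ and $c_1=2$. State $0$ alone would make the walk positive-recurrent, and state $1$ alone would make it transient. The mixture lies exactly on a phase boundary. We return to it in Section~\ref{sec:example}.

\section{Model and main results}

Let $S$ be a finite non-empty set, and let $\xi_n=(X_n,\eta_n)$ be an irreducible, time-homogeneous Markov chain on $\ZP\times S$, with any initial distribution. We write $\Pr_{x,i}$ and $\E_{x,i}$ when $\xi_0=(x,i)$, and set
\[
\Delta=X_1-X_0,\qquad q_x(i,j)=\Pr_{x,i}[\eta_1=j],\qquad \mu_k(x,i)=\E_{x,i}[\Delta^k].
\]
As in \cite{gw}, $X_n$ is called transient, null-recurrent or positive-recurrent when the chain $\xi_n$ is. The hypotheses below are those of \cite{gw}. All asymptotics refer to $x\to\infty$ and are required for all $i,j\in S$.
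\begin{description}
\item[\Bp] $\sup_{x,i}\E_{x,i}|\Delta|^p<\infty$.
\item[\Qa] $q_x(i,j)\to q(i,j)$, where $q$ is an irreducible stochastic matrix.
\item[\Qb] \Qa\ holds, and $q_x(i,j)=q(i,j)+O(x^{-\delta_0})$ for some $\delta_0>0$.
\item[\MC] $\mu_1(x,i)\to d_i\in\R$.
\item[\La] $x\mu_1(x,i)\to c_i\in\R$ and $\mu_2(x,i)\to s_i^2$, where the $s_i^2$ are not all zero.
\item[\Lb] \La\ holds, and both limits are attained with error $O(x^{-\delta_1})$ for some $\delta_1>0$.
\end{description}
Let $\pi$ be the stationary distribution of $q$, and for $u\in\R^S$ put $\bar u=\sum_i\pi(i)u_i$. The first theorem covers asymptotically constant drifts.

\begin{theorem}\label{thm:const}
Assume \Bp\ for some $p>1$, \Qa\ and \MC. Then $X_n$ is transient if $\bar d>0$, and positive-recurrent if $\bar d<0$.
\end{theorem}

Under \La\ we have $\sigma^2:=\sum_i\pi(i)s_i^2>0$, and we define
\[
\alpha=\frac12+\frac{\bar c}{\sigma^2},\qquad \theta=2\sigma^2 .
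\]
The central result is the following classification.

\begin{theorem}\label{thm:class}
Assume \Bp\ for some $p>2$, \Qa\ and \La. Then $X_n$ is
\begin{itemize}
\item transient if $2\bar c>\sigma^2$, that is, if $\alpha>1$;
\item null-recurrent if $|2\bar c|<\sigma^2$, that is, if $0<\alpha<1$;
\item positive-recurrent if $2\bar c<-\sigma^2$, that is, if $\alpha<0$.
\end{itemize}
If \Qb\ and \Lb\ also hold, then $X_n$ is
\begin{itemize}
\item null-recurrent if $|2\bar c|=\sigma^2$, that is, if $\alpha\in\{0,1\}$.
\end{itemize}
\end{theorem}

For $\alpha>0$, let $F_{\alpha,\theta}$ be the distribution function of $\sqrt Z$, where $Z$ has the gamma law with shape $\alpha$ and scale $\theta$. Thus $\E\,\re^{-\lambda Z}=(1+\theta\lambda)^{-\alpha}$ for $\lambda>0$.

\begin{theorem}\label{thm:weak}
Assume \Bp\ for some $p>2$, \Qa\ and \La. If $\alpha>0$ and $q$ is aperiodic, then for all $k\in S$ and $x\ge0$,
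\[
\lim_{n\to\infty}\Pr[n^{-1/2}X_n\le x,\ \eta_n=k]=\pi(k)F_{\alpha,\theta}(x).
\]
\end{theorem}

\begin{remarks}
(i) These are Theorems 2.4, 2.5 and 2.6 of \cite{gw}, except that the last is stated there for $p>4$. For one-dimensional chains, the gamma limit is already known under weaker moment conditions; see \cite{dkw}.

(ii) Our proof shows that $\Pr[n^{-1/2}X_n\le x]\to F_{\alpha,\theta}(x)$ even when $q$ is periodic.
\end{remarks}

Section~\ref{sec:lit} compares our method with earlier ones and works through the example. Section~\ref{sec:analysis} proves the basic estimate, and Section~\ref{sec:proofs} deduces the theorems. These last two sections can be read on their own. They rely only on textbook facts about countable Markov chains and Laplace transforms, which are stated where they are used.

\section{Examples and remarks on the literature}\label{sec:lit}

\subsection{Earlier proofs}

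Georgiou and Wade \cite{gw} observe $X_n$ at the visits of $\eta_n$ to a fixed state. They find the increment moments of this embedded chain by coupling and excursion estimates, and classify it by the theorems of \cite{lamp1,lamp3,mai}. For the weak limit they apply \cite{lamp2} and then undo the time change.

The work closest to ours is that of Lo and Wade \cite{lw}; see also \cite{lo}. They use the Lyapunov functions $x^\nu+\frac\nu2b_ix^{\nu-2}$, with the $b_i$ found by solving a linear system, to study moments of passage times in the manner of \cite{aim}. With the same functions, da Costa, Menshikov and Wade \cite{cmw} prove the first three cases of Theorem~\ref{thm:class} for compact $S$. Null-recurrence is there a special case of a theorem on non-existence of passage-time moments. They leave the boundary cases aside, expecting these to need finer Lyapunov functions and further technical work \cite[Remark~2.4]{cmw}. We know of no proof of the boundary cases, or of Theorem~\ref{thm:weak}, other than the one in \cite{gw}.

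Our Lyapunov functions for transience and positive-recurrence are essentially those of \cite{lw,cmw}, and our proof of Theorem~\ref{thm:const} is a variant of the Lyapunov arguments in \cite{falin,lo}. The simplification comes from making the correction linear in the test function $f$, with an error bound that is uniform in $f$. Because of linearity, a boundary case needs only one more term in $f$. Because of uniformity, dominated convergence replaces the passage-time theory, and a telescoping sum replaces the limit theorem for the embedded chain.

The individual devices are classical. Correcting a test function by means of Poisson's equation is the perturbed test function method \cite{psv,kushner}. Exponential damping as a way to rule out positive-recurrence goes back to Kaplan \cite{kaplan}; see also \cite{sht}. Telescoping along a solution of the limiting heat equation is in the spirit of the Lindeberg--Trotter proof of the central limit theorem \cite{trotter}.

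\subsection{A walk on two lines}\label{sec:example}

In the example of the introduction, $\bar c=1/2$ and $\sigma^2=1$, so $\alpha=1$. The mean increment of $\log x$ is $(c_i-\frac12)x^{-2}+O(x^{-3})$, whose sign depends on $i$. Adding the corrector $c_ix^{-2}$ cancels the leading term and leaves $O(x^{-3})$. To fix the sign, we subtract a corrected power. For $0<\kappa<1$, the function
\[
\log x-x^{-\kappa}+c_i\,(x^{-2}+\kappa x^{-2-\kappa})
\]
has mean increment $-\frac12\kappa^2x^{-2-\kappa}+O(x^{-3})$. It tends to infinity, so the walk is recurrent. The general proof follows this pattern.

\section{Analysis via corrected test functions}\label{sec:analysis}

\subsection{Overview}

From now on we replace $X_n$ by $X_n+1$, so that the chain lives on $\N\times S$, where $\N=\{1,2,\dots\}$. This changes neither the hypotheses (take $\delta_1\le1$) nor the conclusions. For a function $g$ on $\N\times S$, let
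\[
Lg(x,i)=\E_{x,i}[g(\xi_1)]-g(x,i).
\]
Under \La\ we compare $L$ with the Bessel operator
\[
\A f(x)=\bar c\,\frac{f'(x)}x+\frac{\sigma^2}2f''(x)=\frac\theta4\Bigl(f''(x)+\frac{2\alpha-1}xf'(x)\Bigr).
\]
Note that
\begin{equation}\label{eq:powers}
\A x^\nu=\tfrac\theta4\,\nu(\nu+2\alpha-2)\,x^{\nu-2},\qquad \A\log x=\tfrac\theta4\,(2\alpha-2)\,x^{-2}.
\end{equation}

\subsection{Corrector construction}

For every $u\in\R^S$ there is a $w\in\R^S$ that solves Poisson's equation
\begin{equation}\label{eq:poisson}
u_i+\sum_jq(i,j)w_j-w_i=\bar u\qquad(i\in S).
\end{equation}
Indeed, by irreducibility the kernel of $I-q$ consists of the constant vectors. So the range of $I-q$ is a hyperplane, and since $\pi(I-q)=0$ it is the hyperplane $\{v:\bar v=0\}$.

Under \La, fix a solution $w=a$ for $u_i=c_i$ and a solution $w=b$ for $u_i=s_i^2/2$. For $f\in C^3[1,\infty)$ define
\[
\tilde f(x,i)=f(x)+h(x,i),\qquad\text{where}\quad h(x,i)=a_i\frac{f'(x)}x+b_if''(x).
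\]
We measure the size of $f$ by the seminorms
\[
\|f\|_\nu=\max_{\ell=1,2,3}\ \sup_{x\ge1}\,x^{\ell-\nu}|f^{(\ell)}(x)| .
\]

\subsection{The increment estimate}

Assume \Bp\ for some $p>2$, \Qa\ and \La. Decreasing $p$ if necessary, write $p=2+2\delta$ with $0<\delta\le1/2$. All the errors are collected in
\[
\eps(x)=x^{-\delta}+\max_{i,j}\bigl(|x\mu_1(x,i)-c_i|+|\mu_2(x,i)-s_i^2|+|q_x(i,j)-q(i,j)|\bigr).
\]
This function is bounded on $\N$ and tends to $0$. Under \Qb\ and \Lb\ it is $o(x^{-\kappa})$ for all small enough $\kappa>0$. The letter $C$ denotes finite constants that may change from line to line.

\begin{lemma}\label{lem:main}
Let $-\delta<\nu\le2$. There is a constant $C$ such that, for every $f$ with $\|f\|_\nu<\infty$ and every $(x,i)\in\N\times S$, the variable $\tilde f(\xi_1)$ is $\Pr_{x,i}$-integrable and
\[
|L\tilde f(x,i)-\A f(x)|\le C\,\|f\|_\nu\,x^{\nu-2}\eps(x).
\]
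\end{lemma}

\begin{proof}
We may assume $\|f\|_\nu\le1$. Then $|h(x,j)|\le Cx^{\nu-2}\le C$ and $|\partial_xh(x,j)|\le Cx^{\nu-3}$. For a step from $(x,i)$ to $(y,j)$, with $\Delta=y-x$, write
\begin{equation}\label{eq:step}
\tilde f(y,j)-\tilde f(x,i)=f'(x)\Delta+\tfrac12f''(x)\Delta^2+h(x,j)-h(x,i)+\rho,
\end{equation}
where
\[
\rho=\bigl[f(y)-f(x)-f'(x)\Delta-\tfrac12f''(x)\Delta^2\bigr]+\bigl[h(y,j)-h(x,j)\bigr].
\]
If $|\Delta|\le x/2$, then Taylor's theorem gives
\[
|\rho|\le Cx^{\nu-3}(|\Delta|^3+|\Delta|)\le Cx^{\nu-p}|\Delta|^p,
\]
because $\Delta$ is an integer and $p\le3$. If $|\Delta|>x/2$, then $x$ and $y$ lie in $[1,3|\Delta|]$, so
\[
|f(y)-f(x)|\le\int_1^{3|\Delta|}t^{\nu+\delta-1}\,\ud t\le C|\Delta|^{\nu+\delta}.
\]
Bounding the other terms of $\rho$ one by one, and using $0<\nu+\delta\le p$, we get
\[
|\rho|\le C\bigl(|\Delta|^{\nu+\delta}+x^{\nu-2}\Delta^2\bigr)\le Cx^{\nu+\delta-p}|\Delta|^p .
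\]
So in both cases $|\rho|\le Cx^{\nu-2-\delta}|\Delta|^p$.

Now take expectations in \eqref{eq:step}, using \Bp\ for $\rho$, and replace $x\mu_1$, $\mu_2$ and $q_x$ by their limits. Up to an error of at most $Cx^{\nu-2}\eps(x)$, we find that $L\tilde f(x,i)$ equals
\[
\frac{f'(x)}x\Bigl(c_i+\sum_jq(i,j)a_j-a_i\Bigr)+f''(x)\Bigl(\frac{s_i^2}2+\sum_jq(i,j)b_j-b_i\Bigr).
\]
By \eqref{eq:poisson}, this is $\A f(x)$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Recurrence classification}

We use the standard Foster--Lyapunov criteria; see \cite[\S2.2]{fmm} or \cite[Chapter~2]{mpw}.

\begin{lemma}[Foster--Lyapunov]\label{lem:foster}
Let $g:\N\times S\to\R$ be bounded below, with $Lg$ finite everywhere. Suppose that $Lg(x,i)\le0$ for all $i$ and all large $x$. Then the irreducible chain $\xi_n$ is
\begin{itemize}
\item positive-recurrent if $\limsup_{x\to\infty}\max_iLg(x,i)<0$;
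\item transient if $g>0$ and $g(x,i)\to0$ as $x\to\infty$, for each $i$;
\item recurrent if $g(x,i)\to\infty$ as $x\to\infty$, for each $i$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
It suffices to prove the four conclusions in the table below, assuming \Qb\ and \Lb\ only when $\alpha=1$ in (c) or $\alpha=0$ in (d). Take $\kappa\in(0,\delta)$ small. In each row $\|f\|_\nu<\infty$, and the entry $T$ is computed from \eqref{eq:powers}.
\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cllcll}
 & range & $f(x)$ & $\nu$ & $T(x)=\frac4\theta x^{2-\nu}\A f(x)$ & conclusion\\ \hline
(a) & $\alpha<0$ & $x^2$ & $2$ & $4\alpha$ & positive-recurrent\\
(b) & $\alpha>1$ & $x^{-\kappa}$ & $-\kappa$ & $-\kappa(2\alpha-2-\kappa)$ & transient\\
(c) & $\alpha\le1$ & $\log x-x^{-\kappa}$ & $0$ & $2\alpha-2+\kappa(2\alpha-2-\kappa)x^{-\kappa}$ & recurrent\\
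(d) & $\alpha\ge0$ & $x^2-x^{2-\kappa}$ & $2$ & $4\alpha-(2-\kappa)(2\alpha-\kappa)x^{-\kappa}$ & not positive-recurrent
\end{tabular}
\end{center}
By Lemma~\ref{lem:main},
\[
L\tilde f(x,i)=\tfrac\theta4\,x^{\nu-2}\bigl(T(x)+O(\eps(x))\bigr).
\]
Apart from the two boundary cases, $T$ has a non-zero limit, while $\eps(x)\to0$. In the boundary cases $T(x)$ is $-\kappa^2x^{-\kappa}$ in (c) and $\kappa(2-\kappa)x^{-\kappa}$ in (d), while $\eps(x)=o(x^{-\kappa})$. Hence, for large $x$, $L\tilde f$ is negative in (a), (b) and (c), and positive in (d).

In (a), (c) and (d) we have $\tilde f\to\infty$, because $h$ is bounded. In (a), moreover, $L\tilde f\to\theta\alpha<0$. In (b), $\tilde f=x^{-\kappa}[1+\kappa x^{-2}((\kappa+1)b_i-a_i)]$ tends to $0$, and it is positive everywhere for small $\kappa$. So Lemma~\ref{lem:foster} gives (a), (b) and (c).

For (d), choose $K\in\N$ such that $L\tilde f\ge0$ for $x>K$, and let $\tau=\min\{n\ge0:X_n\le K\}$. Suppose that the chain is positive-recurrent. Then $\E_{x,i}\tau<\infty$ for all $(x,i)$, so optional stopping gives, for every bounded $g$,
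\begin{equation}\label{eq:dynkin}
\E_{x,i}[g(\xi_\tau)]-g(x,i)=\E_{x,i}\sum_{n<\tau}Lg(\xi_n).
\end{equation}
Take $g=\tilde f_r$, where $f_r(x)=f(x)\re^{-x/r}$, and let $r\to\infty$. The $\ell$th derivative of $\re^{-x/r}$ is at most $Cx^{-\ell}$ in modulus, uniformly in $r$, so Leibniz's rule gives $\sup_r\|f_r\|_2<\infty$. By Lemma~\ref{lem:main}, $L\tilde f_r$ is therefore bounded, uniformly in $r$. Also $\tilde f_r\to\tilde f$ pointwise with $|\tilde f_r|\le Cx^2$, so $L\tilde f_r\to L\tilde f$ pointwise by \Bp. As $\xi_\tau$ lies in a finite set and $\E_{x,i}\tau<\infty$, dominated convergence shows that \eqref{eq:dynkin} holds for $g=\tilde f$. Its right-hand side is then non-negative, so
\[
\tilde f(x,i)\le\max_{y\le K,\,j\in S}\tilde f(y,j)\qquad\text{for all }(x,i).
\]
This contradicts $\tilde f\to\infty$, and (d) follows.
\end{proof}

For constant drifts, a first-order expansion is enough.

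\begin{proof}[Proof of Theorem~\ref{thm:const}]
We may take $p\le2$. Let $w$ solve \eqref{eq:poisson} for $u=d$, adding a constant so that $w\ge0$, and put $g(x,i)=x+w_i$. Then
\[
Lg(x,i)=\mu_1(x,i)+\sum_jq_x(i,j)w_j-w_i\to\bar d .
\]
If $\bar d<0$, Lemma~\ref{lem:foster} gives positive-recurrence. If $\bar d>0$, fix $\kappa\in(0,p-1)$. For $y,z\ge1$ and $r=|z-y|/y$,
\[
z^{-\kappa}-y^{-\kappa}+\kappa y^{-\kappa-1}(z-y)\le Cr^p .
\]
Indeed, the left-hand side is at most $Cr^2$ if $r\le1/2$, by Taylor's theorem, and it is always at most $1+r$. With $y=g(x,i)$ and $z=g(\xi_1)$, condition \Bp\ now gives
\[
L(g^{-\kappa})(x,i)\le-\kappa y^{-\kappa-1}(\bar d+o(1))+Cy^{-p},
\]
which is negative for large $x$. Lemma~\ref{lem:foster} gives transience.
\end{proof}

\subsection{Convergence in distribution}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Since $\alpha>0$, row (d) above shows that the chain is not positive-recurrent. An irreducible chain with this property satisfies $\Pr[\xi_n=z]\to0$ for every state $z$ \cite[\S1.8]{norris}. Consequently
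\begin{equation}\label{eq:null}
\lim_{n\to\infty}\E\,\eps(X_n)=0 .
\end{equation}
Fix $\lambda>0$, and let $\phi_n=\exp(-\lambda X_n^2/n)$. We first find the limit of $\E\phi_n$.

Direct differentiation shows that the Bessel heat kernel
\[
H(t,u)=t^{-\alpha}\exp\bigl(-u^2/(\theta t)\bigr)
\]
satisfies $\partial_tH=\A H$, with $\A$ acting on $u$. Put $t_*=1/(\theta\lambda)$. Given $n$, define for $0\le m\le n$
\[
t_m=t_*+1-m/n,\qquad f_m(x)=nH(t_m,x/\sqrt n).
\]
With $u=x/\sqrt n$ and $G_i=a_iu^{-1}\partial_uH+b_i\partial_u^2H$, we have
\begin{gather*}
\tilde f_m(x,i)=nH(t_m,u)+G_i(t_m,u),\qquad \A f_m(x)=\partial_tH(t_m,u),\\
x^{\ell-2}f_m^{(\ell)}(x)=u^{\ell-2}\partial_u^\ell H(t_m,u).
\end{gather*}
Each of $G_i$, $\partial_tG_i$, $\partial_t^2H$ and $u^{\ell-2}\partial_u^\ell H$ $(\ell=1,2,3)$ is $H$ times a polynomial in $u$ and $1/t$. Each is therefore bounded for $t_*\le t\le t_*+1$ and $u>0$. It follows that $\|f_m\|_2\le C$ and, by Taylor's theorem in $t$, that $\tilde f_{m-1}-\tilde f_m=\A f_m+O(1/n)$. Both bounds are uniform in $m$, $n$ and the state. So by Lemma~\ref{lem:main},
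\begin{align*}
\bigl|\E\tilde f_m(\xi_m)-\E\tilde f_{m-1}(\xi_{m-1})\bigr|
&=\bigl|\E\bigl[(L\tilde f_m+\tilde f_m-\tilde f_{m-1})(\xi_{m-1})\bigr]\bigr|\\
&\le C\bigl(\E\,\eps(X_{m-1})+1/n\bigr).
\end{align*}
Sum over $1\le m\le n$ and divide by $n$. By \eqref{eq:null} and the boundedness of $G_i$,
\[
\E H(t_*,X_n/\sqrt n)-\E H(t_*+1,X_0/\sqrt n)\to0 .
\]
The first expectation is $t_*^{-\alpha}\E\phi_n$, and the second tends to $(t_*+1)^{-\alpha}$. Hence
\begin{equation}\label{eq:laplace}
\lim_{n\to\infty}\E\phi_n=(1+\theta\lambda)^{-\alpha}.
\end{equation}

To include the second coordinate, let $v_n(k)=\E[\phi_n\1\{\eta_n=k\}]$. The function $\re^{-\lambda u^2}$ is Lipschitz, and $|\re^{-z/(n+1)}-\re^{-z/n}|\le1/n$ for $z\ge0$. Thus $\E|\phi_{n+1}-\phi_n|\to0$, by \Bp. The Markov property and \eqref{eq:null} then give
\[
v_{n+1}(k)=\E[\phi_n\,q_{X_n}(\eta_n,k)]+o(1)=\sum_iv_n(i)q(i,k)+o(1).
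\]
Iterate this a fixed number $m$ of times. Since $\sum_iv_n(i)=\E\phi_n\le1$, we obtain from \eqref{eq:laplace}
\[
\limsup_{n\to\infty}\bigl|v_n(k)-\pi(k)(1+\theta\lambda)^{-\alpha}\bigr|\le\max_i|q^m(i,k)-\pi(k)| .
\]
The right-hand side tends to $0$ as $m\to\infty$, because $q$ is finite, irreducible and aperiodic.

We have shown that the Laplace transform of the measure $\Pr[X_n^2/n\in\cdot\,,\ \eta_n=k]$ converges, at every $\lambda>0$, to that of $\pi(k)\Pr[Z\in\cdot\,]$. By the continuity theorem \cite[\S XIII.1, Theorem~2a]{feller}, such convergence implies convergence of the distribution functions at all continuity points of the limit. Since $Z$ has no atoms, the theorem follows.
\end{proof}

\end{document}
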